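\documentclass{article}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\Res}{Res}
\newcommand{\C}{\mathbb{C}}
\newenvironment{proof}[1][Proof]
  {\par\noindent{\bf #1:}\ }{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}

\title{Residues and the Functional Equation of\\
Poincar\'e Invariant Mechanical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Byatt-Smith and Braden classified the even solutions, with a double pole at the
origin, of
\begin{equation*}
\sum_{i=1}^{n+1}\frac{\partial}{\partial x_i}\prod_{j\neq i}f(x_i-x_j)=0,
\qquad n\geq 2,
\end{equation*}
under global assumptions on $f$. We give a short proof of their theorem using
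only residues at the origin. The global assumptions are not needed, as they
conjectured.
\end{abstract}

\begin{flushleft}
\textbf{AMS Subject Classification}: Primary 39B32, 30D05, 33E05

\textbf{Key Words}: Functional Equation, Residues, Elliptic Functions
\end{flushleft}

\section{Introduction}

The functional equation
\begin{equation}
\sum_{i=1}^{n+1}\frac{\partial}{\partial x_i}\prod_{j\neq i}f(x_i-x_j)=0,
\qquad n\geq 2,
\tag{$E_n$}
\end{equation}
for an even function $f$, expresses the Poincar\'e invariance of a system of
$n+1$ particles on a line. Ruijsenaars and Schneider \cite{RS} showed that
$a+b\wp$ solves it for every $n$, where $\wp$ is the Weierstrass function. The
case $n=2$ was settled in \cite{BP,BBS}.

Byatt-Smith and Braden \cite{BSB} discovered a second family of solutions for
odd $n$. Their Theorem 1 states that there are no further solutions among the
even meromorphic functions that either have a double pole at the origin as their
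only real singularity, or have a real period and no real singularities except
double poles at its multiples. Their proof uses generalised Fourier transforms,
treats periodic and non-periodic functions separately, and is accompanied by a
large computer elimination for $n=3$. They conjectured that for every $n$ it is
enough to assume a double pole at the origin. We know of no later proof of the
theorem, or of the conjecture. Here we prove both.

\begin{defn}
Given complex numbers with $e_1+e_2+e_3=0$, not necessarily distinct, let
$\wp(z)=z^{-2}+O(z^2)$ be the even solution of
$$\wp'^2=4(\wp-e_1)(\wp-e_2)(\wp-e_3)=4\wp^3-g_2\wp-g_3 .$$
Put $\phi_\alpha=\sqrt{\wp-e_\alpha}=z^{-1}+O(z)$ and
$$h_1=\phi_2\phi_3,\qquad h_2=\phi_1\phi_3,\qquad h_3=\phi_1\phi_2 .$$
\end{defn}

\begin{thm}\label{main}
Let $f$ be even and meromorphic near the origin, with a double pole there. Then
$f$ satisfies $(E_n)$ if and only if, for some $e_1,e_2,e_3$ and constants $a$
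and $b\neq0$,
\newline a) $f=a+b\wp$, when $n\geq2$ is even;
\newline b) $f=a+b\wp$ or $f=bh_\alpha$ with $\alpha\in\{1,2,3\}$, when
$n\geq3$ is odd.
\end{thm}

By analytic continuation this contains Theorem 1 of \cite{BSB}. For distinct
$e_\alpha$, the other expressions for $h_\alpha$ listed there are products of
the classical formulae \cite{WW}
$$\phi_\alpha=\frac{\sigma_\alpha(z)}{\sigma(z)}
=\frac{\theta_1'(0)\,\theta_{\alpha+1}(v)}
{2\omega_1\theta_{\alpha+1}(0)\,\theta_1(v)},\qquad
(\phi_1,\phi_2,\phi_3)=\frac{\sqrt{e_1-e_3}}{\sn u}\,(\cn u,\dn u,1),$$
where the $\omega_\alpha$ are the half-periods, $v=z/2\omega_1$ and
$u=\sqrt{e_1-e_3}\,z$. Coincident $e_\alpha$ give the degenerate solutions: if
$e_1=e_2$ then
\begin{equation}
\wp=e_1+\frac{\kappa^2}{\sinh^2\kappa z},\qquad \kappa^2=e_1-e_3 .
\label{deg}
\end{equation}
Throughout, $\kappa^{-1}\sinh\kappa z$ means $z$ when $\kappa=0$. Relabelling
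the $e_\alpha$ permutes the $h_\alpha$, so we need only consider $h_1$.

The paper proceeds as follows. Section 2 recalls the origin of the equation and
the earlier ideas on which we draw. In \S3 we show that $(E_n)$ says exactly that
every product of $n+1$ derivatives of $f$ has zero residue. The two families of
solutions are checked in \S4, and $(E_3)$ is solved in \S5. In \S6 we show that
every $(E_n)$ implies $(E_3)$, which completes the proof.

\section{Mechanical Systems and Related Equations}

The models of \cite{RS} have generators
$$H=\sum_{i}\cosh p_i\prod_{j\neq i}F(x_i-x_j),\qquad
P=\sum_{i}\sinh p_i\prod_{j\neq i}F(x_i-x_j),\qquad B=-\sum_i x_i,$$
with $F$ even. Of the three relations of the Poincar\'e algebra only
$\{H,P\}=0$ restricts $F$, and it is $(E_n)$ for $f=F^2$. The new models are
discussed in \cite{BB3}, where the $h_\alpha$ are verified to be solutions by
cancelling poles and using their antiperiodicity. The quantum problem is treated
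by Fourier transforms in \cite{BSB2}.

A close relative of $(E_n)$, with simple poles and no derivative, is
Hirzebruch's functional equation \cite{HBJ}. It is standard to verify its
solutions by summing the residues of a product of translates. Bunkova \cite{Bu}
classifies them for up to six variables by showing that a few series
coefficients determine a solution, and matching these with known families. We
borrow both devices. Series expansions for $(E_n)$, and the plan of reducing to
small $n$, come from \cite{BSB}, where the reduction is made on the Fourier
side. The two cases in \S5 correspond to the alternative (3.5a,b) found there by
computer. What we add is the local reduction of \S6 and the one-line derivation
(\ref{key}) of that alternative, both resting on Lemma \ref{span}. No result of
these papers is assumed: we use only classical facts about $\wp$, recalled in
\S1 and \S4.

\section{The Residue Method}

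Functions are regarded as meromorphic germs at $z=0$, and $\Res$ is the residue
there. Even functions and derivatives have zero residue. Since $(E_n)$ is
homogeneous in $f$, we may take
\begin{equation}
f=z^{-2}+\sum_{j\geq0}a_jz^{2j}.
\label{series}
\end{equation}

\begin{defn}
Let $V_\phi$ be the linear span of $\phi,\phi',\phi'',\dots$, and put $V=V_f$.
Let $V^m$ be the linear span of the products of $m$ elements of $V$.
\end{defn}

Each $V^m$ is closed under differentiation and under taking even and odd parts.
As $f^{(k)}$ has a pole of order exactly $k+2$, every non-zero element of $V$
has a pole, and every order $\geq2$ occurs. All elements of $V$ have zero
residue.

\begin{lem}\label{res}
The function $f$ satisfies $(E_n)$ if and only if $\Res$ vanishes on $V^{n+1}$.
\end{lem}

\begin{proof}
Let $f$ be holomorphic for $0<|z|<2\rho$. The integral
$$I(x)=\frac1{2\pi i}\oint_{|z|=\rho}\ \prod_{j=1}^{n+1}f(z-x_j)\,dz$$
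is holomorphic on the polydisc $|x_j|<\rho$. When the $x_j$ are distinct,
$f(z-x_i)=(z-x_i)^{-2}+O(1)$ shows that the residue of the integrand at $x_i$
is the $i$-th term of $(E_n)$. So $(E_n)$ says that $I\equiv0$. The partial
derivatives of $I$ at $x=0$ are the numbers
$\pm\Res\big(f^{(k_1)}\cdots f^{(k_{n+1})}\big)$, with all $k_j\geq0$.
\end{proof}

\begin{lem}\label{parity}
If $\phi$ is even or odd, then $\Res(uv)=0$ for all $u,v\in V_\phi$.
\end{lem}

\begin{proof}
Integration by parts reduces $\Res(\phi^{(i)}\phi^{(j)})$, up to sign, to the
residue of some $(\phi^{(k)})^2$ or $\phi^{(k)}\phi^{(k+1)}$. The first is even
and the second is a derivative.
\end{proof}

\begin{lem}\label{span}
Let $f$ satisfy $(E_n)$, and let $u\in V^n$ have zero residue. Then
$u\in\C+V$. In particular, if $u\in V^n$ is holomorphic at the origin, it is
constant.
\end{lem}

\begin{proof}
Choose $v\in V$ with the same principal part as $u$, and a constant $\lambda$
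such that $w=u-v-\lambda$ vanishes at the origin. By Lemmas \ref{res} and
\ref{parity}, $\Res(wf^{(k)})=0$ for all $k\geq0$. If $w$ had a zero of finite
order $m\geq1$, then $wf^{(m-1)}$ would have a simple pole. Hence $w=0$. When
$u$ is holomorphic, $v=0$.
\end{proof}

\section{The Elliptic Solutions}

Denote by $G=z^{-1}-\sum_{j\geq0}a_jz^{2j+1}/(2j+1)$ the odd function with
$G'=-f$.

\begin{lem}\label{models}
\ \newline
1. The function $f=a+\wp$ satisfies $(E_n)$ for all $n$, and $\Res(f'^3)=0$.
Its coefficients $a_0,a_1,a_2$ can be prescribed arbitrarily.
\newline
2. The function $f=h_1$ satisfies $(E_n)$ for all odd $n$, and
$\Res(Gf^3)=\Res(Gf^2f'')=0$. Its coefficients $a_0,a_1$ can be prescribed
arbitrarily.
\newline
3. If $e_2\neq e_3$, then $h_1$ does not satisfy $(E_n)$ for any even $n$.
\end{lem}

\begin{proof}
By Lemma \ref{res}, the first sentences of parts 1 and 2 assert that certain
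residues vanish. The Laurent coefficients of $\wp$, hence those of $h_1$, are
polynomials in the $e_\alpha$. So it suffices to prove these assertions for
distinct $e_\alpha$, when $\wp$ has a period lattice $\Lambda$. An elliptic
function for $\Lambda$ with poles only on $\Lambda$ has zero residue, and this
settles the case $f=a+\wp$.

The odd function $\phi_1$ is meromorphic in the plane with poles only on
$\Lambda$. It has period $2\omega_1$ and changes sign under translation by
$2\omega_2$. From $\wp'=-2\phi_1\phi_2\phi_3$ we get $h_1=-\phi_1'$, so for
$f=h_1$ we have $G=\phi_1$. Any product of an even number of factors from
$G,f,f',\dots$ is therefore elliptic for $\Lambda$ and has zero residue. This
settles the case $f=h_1$.

For $a+\wp$ we have $(a_0,a_1,a_2)=(a,\,g_2/20,\,g_3/28)$, which is arbitrary.
For $h_1$, expanding $h_1^2=\wp^2+e_1\wp+e_2e_3$ and using
$g_2=4(e_1^2-e_2e_3)$ gives
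$$2a_0=e_1,\qquad a_0^2+2a_1=\tfrac15\,(2e_1^2+3e_2e_3).$$
Since $e_1$ and $e_2e_3$ may be chosen freely, so may $a_0$ and $a_1$.

For part 3, note that $f=h_1$ is meromorphic in the plane and $f(z+T)=-f(z)$ for
some $T$. If the $e_\alpha$ are distinct, take $T=2\omega_2$. Otherwise we may
suppose $e_1=e_2\neq e_3$; then (\ref{deg}) gives
$f=\kappa^2\cosh\kappa z/\sinh^2\kappa z$ with $\kappa\neq0$, and we take
$T=\pi i/\kappa$. If $(E_n)$ held with $n$ even, Lemma \ref{span} would give
$f^n=\lambda+v$ with $\lambda\in\C$, $v\in V$. Translating by $T$ gives
$f^n=\lambda-v$. Then $f^n$ is constant, which is false.
\end{proof}

\section{The Case $n=3$}

In each of $G,f,f',\dots$, the coefficient $a_i$ can occur only at order
$z^{2i+2}$ relative to the leading term. So if a product of these functions has
a pole of order $2j+3$, its residue has the form
$$C\,a_j+Q(a_0,\dots,a_{j-1}),$$
where the number $C$ and the polynomial $Q$ do not depend on $f$. We read off
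$C$ by substituting $f=z^{-2}+a_jz^{2j}$. Four cases are needed.
\begin{equation}
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|l}
\text{product} & j & C\\ \hline
Gf^3 & 2 & 3-\frac15\\
Gf^2f'' & 3 & 12+30-\frac67\\
f'^3 & 3 & 72\\
f^3f^{(2j-5)} & j\geq4 & (2j)!/5!-3\,(2j-4)!
\end{array}
\label{table}
\end{equation}
In every row $C\neq0$; in the last, this is because
$2j(2j-1)(2j-2)(2j-3)\geq1680>360$. Thus the vanishing of any of these residues
determines the corresponding $a_j$ from the earlier coefficients. In particular,
by Lemma \ref{res} and the last row, {\it two solutions of $(E_3)$ with the same
$a_0,a_1,a_2,a_3$ are equal.}

\begin{lem}\label{three}
Every solution of $(E_3)$ of the form (\ref{series}) is $a+\wp$ or $h_1$, for
suitable parameters.
\end{lem}

\begin{proof}
By Lemma \ref{span} the even function $f^3$ lies in $\C+V$. Differentiating, we
find $f^2f'\in V$. Now let $w$ be either $f$ or $f''$, and use Lemma \ref{span}
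to write $f^2w=\lambda+v$ with $\lambda\in\C$, $v\in V$. Since $\Res$ vanishes
on $V^4$, which contains both $vf'^3$ and $(f^2f')\,w\,f'^2$, we have
\begin{equation}
\lambda\Res(f'^3)=\Res\big(f^2w\,f'^3\big)=\Res\big((f^2f')\,w\,f'^2\big)=0 .
\label{key}
\end{equation}

Suppose that $\Res(f'^3)=0$. By Lemma \ref{models} there is a solution $a+\wp$
with the same $a_0,a_1,a_2$ as $f$, and for which this residue also vanishes. By
the third row of (\ref{table}) it has the same $a_3$, so it equals $f$.

Suppose instead that $\Res(f'^3)\neq0$. Then $\lambda=0$ for both choices of
$w$, so $f^3$ and $f^2f''$ lie in $V\subset V_G$. Lemma \ref{parity}, applied to
$G$, gives $\Res(Gf^3)=\Res(Gf^2f'')=0$. By Lemma \ref{models} there is a
solution $h_1$ with the same $a_0,a_1$ as $f$, and for which these residues also
vanish. By the first two rows of (\ref{table}) it has the same $a_2$ and $a_3$,
so it equals $f$.
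\end{proof}

\section{The General Case}

\begin{lem}\label{reduce}
If $f$, of the form (\ref{series}), satisfies $(E_n)$ for some $n\geq2$, then it
satisfies $(E_3)$.
\end{lem}

\begin{proof}
We may assume $n\neq3$. There are two cases.

Suppose first that every non-zero odd element of $V^2$ has a pole. Such elements
exist, for example $ff'$; let $p$ be one whose pole has least order. The odd
elements $p,p'',p^{(4)},\dots$ of $V^2$ have poles of every odd order from that
of $p$ upwards. Subtracting multiples of them to lower the order of the pole, we
see that they span the odd part of $V^2$. By Lemma \ref{parity}, $\Res p=0$, so
$p=q'$ with $q$ even. The derivative of an even element of $V^2$ is an odd
element of $V^2$, so one integration gives
$$V^2\subset\C+V_q .$$
All elements of $\C+V_q$ have zero residue, and by Lemma \ref{parity} so does the
product of any two of them. Hence $\Res$ vanishes on $V^4$, which is $(E_3)$.

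Suppose now that some non-zero odd $r\in V^2$ is holomorphic at the origin. Then
$r$ and $r''$ both vanish there. If $n=2m$, then $r^m\in V^n$ is holomorphic and
not constant, contrary to Lemma \ref{span}. So $n=2m+1$ with $m\geq2$. The
elements $fr^m$ and $fr^{m-1}r''$ of $V^n$ are then holomorphic, hence constant,
and the first is non-zero. Taking their quotient gives $r''=\kappa^2r$ for some
constant $\kappa$, so $r$ is a multiple of $\kappa^{-1}\sinh\kappa z$. As $fr^m$
is a non-zero constant, (\ref{series}) forces $m=2$ and
$f=\kappa^2/\sinh^2\kappa z$. By (\ref{deg}) this has the form $a+\wp$, so it
satisfies $(E_3)$ by Lemma \ref{models}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The functions listed are solutions by parts 1 and 2 of Lemma \ref{models}.
Conversely, let $f$ be a solution, normalised as in (\ref{series}). By Lemmas
\ref{reduce} and \ref{three} it is $a+\wp$ or $h_1$, which proves b). If $n$ is
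even and $f=h_1$, then part 3 of Lemma \ref{models} gives $e_2=e_3$, so that
$f=\wp-e_2$. This proves a).
\end{proof}

\end{document}
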